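\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\IQpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\gal}[1]{\mathrm{Gal}(#1)}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Tate-Voloch in a Power of a Modular Curve]{A Short Proof of the
Tate-Voloch Conjecture in a Power of a Modular Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. By a theorem of Habegger, the ordinary CM points of
$Y(1)^n$ outside a given subvariety over $\IC_p$ are $p$-adically
bounded away from it. We give a short proof by induction on $n$.
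Dividing by the canonical subgroup is a contraction, and we use it to
turn a counterexample into one whose first coordinate is constant. The
proof needs no o-minimality, Serre-Tate theory or perfectoid spaces,
and special subvarieties play no role in it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime. Tate and Voloch \cite{TV} showed that the
non-zero values of a linear form at roots of unity are $p$-adically
bounded away from $0$. They conjectured a corresponding statement for
the distance from torsion points to a subvariety of a semi-abelian
variety, and Scanlon \cite{Scanlon} established it over $\IQpbar$.
Habegger \cite{Habegger} found a modular counterpart in which CM points
take the place of torsion points. This note gives a simpler proof of
his theorem. For a survey of the subject we refer to Voloch
\cite{Voloch}.

Let $\IC_p$ be the completion of $\IQpbar$, with absolute value
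$|\cdot|_p$ and ring of integers $\Op$. The $j$-invariant identifies
$Y(1)$ with the affine line. A singular modulus is the $j$-invariant of
an elliptic curve with complex multiplication. We write
$\Sigma\subset\Op$ for the set of singular moduli whose curve has
ordinary reduction, so that $\Sigma^n$ is the set of ordinary CM points
of $Y(1)^n$. If $X\subset Y(1)^n$ is Zariski closed with ideal
$I\subset\IC_p[X_1,\ldots,X_n]$ and if $x\in\Op^n$, we put
\[
 \dist_p(x,X)=\sup\{|f(x)|_p;\ f\in I\cap\Op[X_1,\ldots,X_n]\}.
\]

\begin{theorem}[Habegger]\label{thm:main}
For every closed subvariety $X\subset Y(1)^n$ defined over $\IC_p$
there is $\epsilon>0$ such that $\dist_p(x,X)\ge\epsilon$ for all
$x\in\Sigma^n\ssm X(\IC_p)$.
\end{theorem}

We will work with one polynomial at a time.

\begin{theorem}\label{thm:poly}
For every $f\in\IC_p[X_1,\ldots,X_n]$ there is $\epsilon>0$ such that
each $x\in\Sigma^n$ satisfies $f(x)=0$ or $|f(x)|_p\ge\epsilon$.
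\end{theorem}

We know of two earlier approaches. Habegger reduces to the case where
$X$ is special by means of two theorems of Pila, both proved using
o-minimality, and Koll\'ar's effective Nullstellensatz. He then treats
special subvarieties with Serre-Tate theory. Qiu \cite{Qiu} covers
products of Siegel moduli spaces, for subvarieties defined over an
algebraic closure of the completed maximal unramified extension of
$\IQ_p$. He uses perfectoid spaces and Chai's global version of
Serre-Tate theory.

Our argument runs as follows. A counterexample to Theorem
\ref{thm:poly} with $n$ minimal gives an irreducible hypersurface. This
hypersurface lies in Hecke translates, of arbitrarily large $p$-power
level, of its own Galois conjugates. We do not try to deduce that it is
special. Instead, an elementary lemma on trees shows that we may
prescribe two successive $p$-isogenies in the first coordinate of a
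point on it, and that the other coordinates can then follow by
isogenies. We choose to divide twice by the canonical subgroup. This
moves a nearby CM point closer to the hypersurface, while its first
coordinate stays in a finite set. Iteration yields a counterexample in
$n-1$ variables. Besides basic facts on elliptic curves, we need only
the irreducibility of the modular polynomials and the classical theory
of complex multiplication. The proof gives no explicit $\epsilon$, and
it does not recover Qiu's result for Siegel spaces.

Several ingredients come from earlier work. The passage from a local
Galois element to a Hecke correspondence is Habegger's idea, and
Proposition \ref{prop:galois} is a special case of the main result of
his Section 2, for which we give a shorter proof. Playing Hecke
correspondences against monodromy is familiar from Edixhoven's work
\cite{Edixhoven}. Lemma \ref{lem:tree} is a variant of Tits's theorem
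on unbounded open subgroups \cite{Prasad}; see also Section 3.1 of
Burger and Mozes \cite{BM}. Lifts of Frobenius were applied to problems
of Tate-Voloch type by Buium \cite{Buium} and Xie \cite{Xie}. The lift
used here is due to Deligne and Tate, see \cite{Dwork}, and Herrero,
Menares and Rivera-Letelier \cite{HMR} studied its dynamics on
$\Sigma$. The results of Section \ref{sec:canonical} are known from
\cite{Dwork,HMR} and are proved for completeness. Lemma
\ref{lem:coprime} is close to the induction on dimension by which Qiu
handles finite covers. The new element is the descent that combines
these ingredients.

Section \ref{sec:galois} supplies the Galois element and Section
\ref{sec:hecke} the freedom to move the first coordinate. Section
\ref{sec:canonical} treats the contraction and the case $n=1$. Both
theorems are proved in Section \ref{sec:proof}.

\section{Choosing a Galois Element}\label{sec:galois}

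The group $\Gamma=\gal{\IQpbar/\IQ_p}$ is compact and metrizable, and
it acts continuously on $\IC_p$ by isometries. We write $f^\sigma$ for
the result of applying $\sigma\in\Gamma$ to the coefficients of a
polynomial $f$. By Deuring's criterion \cite[Ch.~13, \S4,
Thm.~12]{Lang}, a singular modulus lies in $\Sigma$ if and only if $p$
splits in its CM field. So $\Sigma$ is stable under $\Gamma$ and under
isogenies.

The modular polynomial $\Phi_N\in\IZ[X,Y]$ is absolutely irreducible
\cite[Ch.~5, \S2]{Lang}. Over an algebraically closed field of
characteristic $0$ it satisfies
\[
 \Phi_N(j(E),Y)=\prod_C\bigl(Y-j(E/C)\bigr),
\]
where $C$ runs over the cyclic subgroups of order $N$ of the elliptic
curve $E$. For a tuple $r=(r_1,\ldots,r_n)$ of non-negative integers
and a point $x$ with coordinates in such a field we set
$|r|=\max_i r_i$ and
\[
 T_r(x)=\{z;\ \Phi_{p^{r_i}}(x_i,z_i)=0\text{ for }1\le i\le n\}.
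\]
Dual isogenies show that $z\in T_r(x)$ if and only if $x\in T_r(z)$.

We use the Main Theorem of Complex Multiplication in the following form
\cite[Ch.~10, \S2, Thm.~3]{Lang}. If $\Lambda$ is a lattice in an
imaginary quadratic field $K$, then $j(\Lambda)\in K^{\rm ab}$, and for
each id\`ele $s$ of $K$ the inverse of the Artin symbol of $s$ sends
$j(\Lambda)$ to $j(s\Lambda)$.

\begin{proposition}\label{prop:galois}
Let $x\in\Sigma^n$ and let $k\ge1$ be an integer. There are
$\sigma\in\Gamma$ and $r$ with $k\le|r|\le3k$ and
$\sigma(x)\in T_r(x)$.
\end{proposition}

\begin{proof}
Embed the algebraic numbers of $\IC_p$ in $\IC$ and write
$x_i=j(\Lambda_i)$, with $\Lambda_i$ a lattice in an imaginary
quadratic field $K_i$. As $p$ splits, we have
$K_i\otimes\IQ_p=\IQ_p\times\IQ_p$, where the first factor belongs to
the place $v_i$ induced by $|\cdot|_p$. Let $e=(1,0)$ in this algebra,
let $M_i=\Lambda_i\otimes\IZ_p$, and let $m_i\ge0$ be minimal with
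$p^{m_i}eM_i\subset M_i$.

Let $\alpha\ge2$ be an integer. Choose $\sigma\in\Gamma$ inducing on
$\IQ_p^{\rm ab}$ the inverse of the local Artin symbol of $\alpha$.
Local and global Artin symbols are compatible
\cite[Ch.~VI, \S5]{Neukirch}. Hence $\sigma(x_i)=j(s_i\Lambda_i)$ for
all $i$, where the id\`ele $s_i$ is $\alpha$ at $v_i$ and $1$
elsewhere. The lattice $s_i\Lambda_i$ agrees with $\Lambda_i$ away from
$p$, and at $p$ it is $(1+(\alpha-1)e)M_i$.

The operator $p^b(1+(\alpha-1)e)$ has the eigenvalue $p^b$, so it
cannot map $M_i$ into itself if $b<0$. The least integer $b$ for which
it does is therefore $b_i=\max\{0,m_i-\ord_p(\alpha-1)\}$. Thus
$p^{b_i}s_i\Lambda_i$ lies in $\Lambda_i$ but not in $p\Lambda_i$, and
the quotient $\Lambda_i/p^{b_i}s_i\Lambda_i$ is a cyclic $p$-group.
Taking the determinant we find that its order is $p^{r_i}$ with
\[
 r_i=\ord_p(\alpha)+2\max\{0,m_i-\ord_p(\alpha-1)\}.
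\]
So $\sigma(x)\in T_r(x)$. Put $m=\max_i m_i$. If $m\le k$, then
$\alpha=p^k$ gives $|r|=k+2m$. If $m>k$, then $\alpha=1+p^{m-k}$ gives
$|r|=2k$.
\end{proof}

\section{Moving Along Hecke Correspondences}\label{sec:hecke}

For $f\in\IC_p[X_1,\ldots,X_n]$ we define
\[
 (T_rf)(x)=\prod_{z\in T_r(x)}f(z),
\]
where the roots $z_i$ of $\Phi_{p^{r_i}}(x_i,Y)$ are counted with
multiplicity. By the theorem on symmetric functions, $T_rf$ is a
polynomial over $\IC_p$. It is non-zero if $f$ is. Indeed, if the
coordinates of $x$ are algebraically independent over $\IC_p$, then so
are those of every $z\in T_r(x)$.

To exploit a divisibility $f\mid T_rf^\sigma$ we need a lemma on trees.

\begin{lemma}\label{lem:tree}
Let a group $G$ act on a $(p+1)$-regular tree $\mathcal T$. Let $o$ be
a vertex whose orbit $Go$ is infinite, and let $S_k$ be the sphere of
radius $k$ about $o$. If the number of orbits of the stabilizer $G_o$
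on $S_k$ is bounded independently of $k$, then $S_2\subset Go$.
\end{lemma}

\begin{proof}
Taking one step towards $o$ is a $G_o$-equivariant surjection
$S_{k+1}\to S_k$. So there is $c\ge1$ such that it induces a bijection
on the sets of orbits for all $k\ge c$. This gives the following
statement for $v=o$, and by translation for all $v\in Go$.
\begin{itemize}
\item[$(*)$] Let $w,w'$ be vertices at the same distance from
$v\in Go$. If the geodesics from $v$ to $w$ and to $w'$ have a common
vertex at distance at least $c$ from $v$, then $w'\in Gw$.
\end{itemize}
For $u_0\in S_c$ consider the set $\mathcal B$ of vertices whose
geodesic to $o$ contains $u_0$. We choose $u_0$ such that
$\mathcal B\cap Go$ is infinite. By $(*)$ with $v=o$ we have
$\mathcal B\cap S_k\subset Go$ for infinitely many $k$.

Fix $w\in\mathcal B\cap Go$ with $w\ne u_0$. By translation it is
enough to show that any $w'$ at distance $2$ from $w$ lies in $Go$. The
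midpoint $u$ of $w$ and $w'$ is in $\mathcal B$. Each component of
$\mathcal T\ssm\{u\}$ contains some $v\in Go$ at distance at least $c$
from $u$: one component contains $o$, and each of the others lies in
$\mathcal B$ and meets $S_k$ for all large $k$. There are $p+1\ge3$
components, so we can take $v$ in one that contains neither $w$ nor
$w'$. Now $(*)$ yields $w'\in Gw=Go$.
\end{proof}

\begin{proposition}\label{prop:move}
Let $f\in\IC_p[X_1,\ldots,X_n]\ssm\IC_p[X_1]$ be irreducible. Suppose
that $f\mid T_rf^\sigma$ for pairs $(r,\sigma)$ with $\sigma\in\Gamma$
and $r_1$ arbitrarily large. Then there are $R\ge2$ and a finite set
$\Gamma_0\subset\Gamma$ with the following property. If $y\in\IC_p^n$
and $a,b\in\IC_p$ satisfy
\[
 f(y)=\Phi_p(y_1,a)=\Phi_p(a,b)=0,
\]
then there are $\sigma\in\Gamma_0$, a tuple $r$ with $|r|\le R$, and
$z\in T_r(y)$ with $z_1=b$ and $f^\sigma(z)=0$.
\end{proposition}

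\begin{proof}
Write $\IC_p[X_1,\ldots,X_n]/(f)=\IC_p[\xi]$ with
$\xi=(\xi_1,\ldots,\xi_n)$, and let $\Omega$ be an algebraic closure of
$L=\IC_p(\xi)$. As $f\notin\IC_p[X_1]$, the element $\xi_1$ is
transcendental over $\IC_p$. An elliptic curve over $\Omega$ with
$j$-invariant $\xi_1$ thus has endomorphism ring $\IZ$, and its
quotients by distinct finite cyclic subgroups are not isomorphic. So
the $j$-invariants linked to $\xi_1$ by an isogeny of $p$-power degree
are the vertices of a $(p+1)$-regular tree $\mathcal T$. The neighbors
of a vertex $v$ are the roots of $\Phi_p(v,Y)$, and the sphere $S_k$
about $o=\xi_1$ consists of the roots of $\Phi_{p^k}(\xi_1,Y)$.

Let $G$ be the set of automorphisms $g$ of the field $\Omega$ that
restrict to an element of $\Gamma$ on $\IC_p$ and satisfy
$g(\xi)\in\bigcup_rT_r(\xi)$. Being linked by an isogeny of $p$-power
degree is an equivalence relation that field automorphisms preserve.
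Hence $G$ is a group and acts on $\mathcal T$. We check the two
hypotheses of Lemma \ref{lem:tree}.

If $f\mid T_rf^\sigma$, then $f^\sigma(\xi')=0$ for some
$\xi'\in T_r(\xi)$. The field $\Omega$ is algebraic over $\IC_p(\xi')$,
which therefore has transcendence degree $n-1$ over $\IC_p$. So the
irreducible polynomial $f^\sigma$ generates the ideal of relations of
$\xi'$. Consequently $\sigma$ extends to an isomorphism
$L\to\IC_p(\xi')$ with $\xi\mapsto\xi'$, and then to an automorphism
$g$ of $\Omega$. We have $g\in G$ and $g(o)\in S_{r_1}$. Thus $Go$ is
infinite.

Let $L_0\subset L$ be generated over $\IC_p$ by a transcendence basis
containing $\xi_1$. The polynomial $\Phi_{p^k}(\xi_1,Y)$ is irreducible
over $\IC_p(\xi_1)$ and hence over $L_0$. So $\gal{\Omega/L_0}$ is
transitive on $S_k$. Its subgroup $\gal{\Omega/L}$, which lies in
$G_o$, then has at most $[L:L_0]$ orbits on $S_k$.

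By Lemma \ref{lem:tree} we can choose, for each $w$ in the finite set
$S_0\cup S_2$, an element $g_w\in G$ with $g_w(\xi_1)=w$. Let
$\sigma_w\in\Gamma$ be its restriction. For some tuple $r_w$ we have
\begin{equation}\label{eq:generic}
 g_w(\xi)\in T_{r_w}(\xi)\quad\text{and}\quad
 f^{\sigma_w}(g_w(\xi))=0.
\end{equation}
We let $\Gamma_0$ be the set of all $\sigma_w$ and take $R\ge2$ with
$R\ge|r_w|$ for all $w$.

It remains to specialize. The modular polynomials are monic in $Y$, so
the integral closure $B$ of $\IC_p[\xi]$ in $\Omega$ contains all
vertices of $\mathcal T$ and all coordinates of the $g_w(\xi)$. Since
$\IC_p$ is algebraically closed, $\xi\mapsto y$ extends to a
homomorphism of $\IC_p$-algebras $\pi:B\to\IC_p$. Applying $\pi$ to the
factorization of $\Phi_p(v,Y)$ shows that it maps the neighbors of a
vertex $v$ onto the roots of $\Phi_p(\pi(v),Y)$. Using this twice we
find $w\in S_0\cup S_2$ with $\pi(w)=b$. By (\ref{eq:generic}) the
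point $z=\pi(g_w(\xi))$ is as required.
\end{proof}

\section{A Short Account of the Canonical Subgroup}\label{sec:canonical}

Let $U\subset\Op$ be the union of the residue discs of ordinary
$j$-invariants. For $x\in U$ let $E$ be an elliptic curve over $\Op$
with $j(E)=x$. The points of $E[p](\IC_p)$ that reduce to the origin
form a group $C$ of order $p$, the canonical subgroup. Setting
$F(x)=j(E/C)$ defines a map $F:U\to U$ with $\Phi_p(x,F(x))=0$. In
particular, $F$ has finite fibers and $F(\Sigma)\subset\Sigma$.

For $x\in\Sigma$ let $\Delta(x)$ be the discriminant of
$\mathrm{End}(E)$. Every endomorphism of $E$ maps $C$ into itself and
so induces an endomorphism of $E/C$. Hence
\begin{equation}\label{eq:disc}
 |\Delta(F(x))|\le|\Delta(x)|.
\end{equation}
Recall that $\Delta$ is invariant under $\Gamma$ and that there are
only finitely many singular moduli of bounded discriminant.

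\begin{lemma}[Deligne, Tate]\label{lem:contract}
If $x,y\in U$ and $|x-y|_p\le|p|_p$, then
\[
 |F(x)-F(y)|_p\le|p|_p\,|x-y|_p.
\]
\end{lemma}

\begin{proof}
Let $W\subset\Op$ be the ring of Witt vectors of the residue field.
Take $a\in W$ in the residue disc of $x$, with $a\in\{0,1728\}$ if
possible. Put $J=a+t^d\in W[[t]]$, where $d=3$ if $a=0$, $d=2$ if
$a=1728$, and $d=1$ otherwise. If $d>1$, then $p\ge5$ because $a$ is
ordinary. The equation
\[
 Y^2+XY=X^3-\frac{36X+1}{J-1728}\quad\text{or}\quad
 Y^2=X^3-3J^{1/3}X+2(J-1728)^{1/2},
\]
for $d=1$ or $d>1$ respectively, defines an elliptic curve $\mathcal E$
over $W[[t]]$ with $j$-invariant $J$.

The identity component $\mathcal C$ of $\mathcal E[p]$ is finite flat
of order $p$, and modulo $p$ it is the kernel of Frobenius. So
$j(\mathcal E/\mathcal C)\in J^p+pW[[t]]$. The value of this series at
any $\tau$ with $|\tau|_p<1$ is $F(a+\tau^d)$. It depends only on
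$\tau^d$, so the series lies in $W[[t^d]]$. Thus there is $h\in W[[t]]$
such that $F(z)=z^p+p\,h(z-a)$ on the residue disc of $x$. The lemma
follows from $|h(x-a)-h(y-a)|_p\le|x-y|_p$ and
$|x^p-y^p|_p\le\max\{|p|_p|x-y|_p,|x-y|_p^p\}$.
\end{proof}

\begin{lemma}\label{lem:discrete}
A closed disc of radius $|p|_p$ in $\IC_p$ contains only finitely many
points of $\Sigma$.
\end{lemma}

\begin{proof}
Suppose the disc contains $x\in\Sigma$. The orbit
$O=\{F^k(x);\ k\ge0\}$ is finite by (\ref{eq:disc}), and so is
$F^{-1}(O)$. Choose $k_0\ge0$ such that distinct points of $F^{-1}(O)$
are more than $|p|_p^{k_0}$ apart.

If $y\in\Sigma$ lies in the disc, then
$|F^k(x)-F^k(y)|_p\le|p|_p^{k+1}$ by Lemma \ref{lem:contract}. The
orbit of $y$ is finite too, so $F^k(x)=F^k(y)$ for large $k$. If
$F^{k+1}(x)=F^{k+1}(y)$ with $k\ge k_0$, then $F^k(x)$ and $F^k(y)$
both lie in $F^{-1}(O)$ and must coincide. Hence
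$F^{k_0}(y)=F^{k_0}(x)$, which leaves finitely many possibilities for
$y$.
\end{proof}

\section{Approximating a Hypersurface}\label{sec:proof}

\begin{lemma}\label{lem:coprime}
Let $n\ge2$ and assume Theorem \ref{thm:poly} for fewer than $n$
variables. Let $f,h\in\IC_p[X_1,\ldots,X_n]$ with $f$ irreducible and
$f\nmid h$. There is $\delta>0$ such that $|h(x)|_p\ge\delta$ for all
$x\in\Sigma^n$ with $0<|f(x)|_p\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $x^{(m)}\in\Sigma^n$ with
$f(x^{(m)})\ne0$ along which both $f$ and $h$ tend to $0$. The sequence
is bounded, so
\[
 Q=\{g;\ g(x^{(m)})=0\text{ for all large }m\}\quad\text{and}\quad
 P=\{g;\ g(x^{(m)})\to0\}
\]
are proper ideals of $\IC_p[X_1,\ldots,X_n]$ with $Q\subset P$. They
can only grow on passing to a subsequence. As the ring is Noetherian,
we may assume that no subsequence enlarges either of them. Then both
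are prime: if a product vanishes or tends to $0$, one of its factors
does so along a subsequence.

Let $d$ be the dimension of the zero set of $P$. We have $d\le n-2$
because $f,h\in P$. The zero set of $Q$ has dimension at least $d+1$
because $f\in P\ssm Q$. So some $d+1$ of the variables are
algebraically independent modulo $Q$. They are dependent modulo $P$,
which gives a polynomial $g\in P\ssm Q$ in these $d+1<n$ variables.
This $g$ takes arbitrarily small non-zero values on $\Sigma^{d+1}$,
contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We use induction on $n$. After factoring and scaling, we may assume
that $f$ is irreducible over $\IC_p$ with coefficients in $\Op$. If
$n=1$, then $f$ is linear and Lemma \ref{lem:discrete} applies. So let
$n\ge2$ and suppose that there are $x^{(m)}\in\Sigma^n$ with
\begin{equation}\label{eq:sequence}
 f(x^{(m)})\ne0\quad\text{and}\quad f(x^{(m)})\to0.
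\end{equation}
By induction, $f$ involves every variable.

\medskip
\emph{Step 1: Proposition \ref{prop:move} applies.}
Fix $k\ge1$ and let Proposition \ref{prop:galois} attach $\sigma_m$ and
a tuple to each $x^{(m)}$. Along a subsequence this tuple is a constant
$r$ with $|r|\ge k$, and $\sigma_m$ converges to some
$\sigma\in\Gamma$. All factors in the product $(T_rf^\sigma)(x^{(m)})$
lie in $\Op$, and one of them is $f^\sigma(\sigma_m(x^{(m)}))$.
Moreover, $f^{\sigma_m}(\sigma_m(x^{(m)}))=\sigma_m(f(x^{(m)}))$. With
$\|\cdot\|$ denoting the Gauss norm we get
\[
 |(T_rf^\sigma)(x^{(m)})|_p\le|f^\sigma(\sigma_m(x^{(m)}))|_p
 \le\max\{\|f^\sigma-f^{\sigma_m}\|,|f(x^{(m)})|_p\}\to0
\]
along the subsequence. Lemma \ref{lem:coprime} forces
$f\mid T_rf^\sigma$. As $k$ was arbitrary, we can permute the variables
so that $r_1$ is unbounded among these pairs $(r,\sigma)$. Let $R$ and
$\Gamma_0$ be given by Proposition \ref{prop:move}.

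\medskip
\emph{Step 2: Near misses.}
Write each of the finitely many non-zero polynomials $T_rf^\sigma$ with
$|r|\le R$ and $\sigma\in\Gamma_0$ as $f^lh$ with $l\ge0$ and
$f\nmid h$. Lemma \ref{lem:coprime} for these $h$ gives
$\eta\in(0,|p|_p]$ such that every $x\in\Sigma^n$ with
$0<|f(x)|_p\le\eta$ satisfies
\begin{equation}\label{eq:nonzero}
 (T_rf^\sigma)(x)\ne0\quad\text{for all $|r|\le R$ and
 $\sigma\in\Gamma_0$}.
\end{equation}
We call a pair $(x,y_1)\in\Sigma^n\times\Op$ a \emph{near miss} if
\[
 f(x)\ne0,\qquad f(y_1,x_2,\ldots,x_n)=0,\qquad|x_1-y_1|_p\le\eta.
\]
In this case $y_1\in U$ and
\begin{equation}\label{eq:small}
 0<|f(x)|_p\le|x_1-y_1|_p\le\eta.
\end{equation}

Near misses exist. Indeed, the leading coefficient of $f$ as a
polynomial in $X_1$ is not divisible by $f$. By Lemma \ref{lem:coprime}
its value at $x^{(m)}$ is bounded away from $0$ for large $m$. If we
split $f(Y,x^{(m)}_2,\ldots,x^{(m)}_n)$ into linear factors, then
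(\ref{eq:sequence}) shows that for large $m$ one of its roots is within
$\eta$ of $x^{(m)}_1$.

\medskip
\emph{Step 3: Improving a near miss.}
Let $(x,y_1)$ be a near miss. We apply Proposition \ref{prop:move} to
$y=(y_1,x_2,\ldots,x_n)$, $a=F(y_1)$ and $b=F^2(y_1)$. It provides
$\sigma\in\Gamma_0$ and a zero $(F^2(y_1),z_2,\ldots,z_n)\in T_r(y)$ of
$f^\sigma$ with $|r|\le R$. The point
\[
 z'=(F^2(x_1),z_2,\ldots,z_n)
\]
lies in $T_{r'}(x)$, where $r'$ is obtained from $r$ by replacing $r_1$
with $0$ or $2$. So $z'\in\Sigma^n$, and $f^\sigma(z')\ne0$ by
(\ref{eq:nonzero}) and (\ref{eq:small}). Put $x'=\sigma^{-1}(z')$ and
$y'_1=\sigma^{-1}(F^2(y_1))$. Then $f(x')\ne0$ and
$f(y'_1,x'_2,\ldots,x'_n)=0$. Lemma \ref{lem:contract} and
(\ref{eq:disc}) give
\[
 |x'_1-y'_1|_p\le|p|_p^2\,|x_1-y_1|_p\quad\text{and}\quad
 |\Delta(x'_1)|\le|\Delta(x_1)|.
\]
In particular, $(x',y'_1)$ is again a near miss.

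\medskip
We now repeat Step 3 indefinitely. By (\ref{eq:small}) we obtain a
sequence in $\Sigma^n$ along which $f$ is non-zero and tends to $0$.
The first coordinates have bounded discriminant, so one value $c$
occurs infinitely often among them. Then $f(c,X_2,\ldots,X_n)$ takes
arbitrarily small non-zero values on $\Sigma^{n-1}$. This contradicts
the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose generators $f_1,\ldots,f_N$ of the ideal of $X$ with
coefficients in $\Op$, and let $\epsilon>0$ be the least of the
constants that Theorem \ref{thm:poly} attaches to them. If
$x\in\Sigma^n\ssm X(\IC_p)$, then $f_i(x)\ne0$ for some $i$, and so
$\dist_p(x,X)\ge|f_i(x)|_p\ge\epsilon$.
\end{proof}

\end{document}
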